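\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\un}{\mathfrak{u}}
\newcommand{\spp}{\mathfrak{sp}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cR}{\mathsf{R}}
\newcommand{\cK}{\mathsf{K}}
\newcommand{\cS}{\mathsf{S}}

\begin{document}

\title{Holonomy of Einstein-Maxwell space-times in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The indecomposable holonomy algebras of Einstein-Maxwell space-times are
classified in every dimension $n+2\geq4$ and for every cosmological
constant $\Lambda$. The coupled types 3 and 4 never occur. For
$\Lambda<0$ the proper subalgebras of the Lorentz algebra which occur are
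exactly those of type 1, and for $\Lambda=0$ they are those of Ricci-flat
metrics. For $\Lambda>0$ a new list is found. Every algebra listed is
realised by an analytic solution with nowhere zero Maxwell field. Perfect
fluids and massive scalar fields are also treated in all dimensions.
\end{abstract}

\maketitle

\section{Introduction}

Hall and Lonie [1] listed the holonomy types open to a four-dimensional
space-time whose source is an electromagnetic field, a perfect fluid or a
massive scalar field. They also discussed vacuum, Einstein and conformally
flat metrics. The Lorentzian holonomy algebras have since been classified
in all dimensions [2, 3, 4], and Galaev has used this classification to
settle the vacuum and Einstein cases [5] and the conformally flat case [6].
The paper [5] also covers metrics whose Ricci operator has null image, and
so restricts the holonomy of a null Maxwell field when $\Lambda=0$. The
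other cases with matter appear not to have been classified beyond dimension
four, and they are the subject of this paper. The main result (theorem 3
and table 1) determines the indecomposable holonomy algebras of
Einstein-Maxwell space-times, with no assumption on the dimension, on
$\Lambda$ or on the algebraic type of the Maxwell field.

Throughout, $(M,g)$ is a smooth, connected and simply connected space-time
of dimension $n+2\geq4$ and signature $(-+\dots+)$, with holonomy algebra
$\g$. The conventions are $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$ and
$\Ric(Y,Z)=\tr(X\mapsto R(X,Y)Z)$. The codifferential $\delta$ is minus the
divergence, and vectors are identified with covectors by the metric. For
2-forms, $\langle\beta,\beta'\rangle=\frac12\beta_{ab}\beta'^{ab}$,
$|\beta|^2=\langle\beta,\beta\rangle$ and
$(\beta\circ\beta)_{ab}=\beta_{ac}\beta_b{}^c$.

The algebra $\g$ is \emph{indecomposable} if it preserves no non-trivial
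proper non-degenerate subspace. Otherwise $M$ is locally a metric product
[7]. An indecomposable $\g$ other than $\so(1,n+1)$ preserves a null line,
and so lies in the algebra
$\mathfrak{sim}(n)=(\RR\oplus\so(n))\ltimes\RR^n$ of boosts, rotations and
null rotations. Its projection $\h\subset\so(n)$, the \emph{orthogonal
part}, is a Riemannian holonomy algebra, and $\g$ is one of the following
[2, 3, 4].
\begin{itemize}
\item Type 1: $(\RR\oplus\h)\ltimes\RR^n$.
\item Type 2: $\h\ltimes\RR^n$.
\item Type 3: $\{(\varphi(\xi),\xi,x):\xi\in\h,\ x\in\RR^n\}$, where
$0\neq\varphi\in\h^*$.
\item Type 4: $\{(0,\xi,x+\Psi(\xi)):\xi\in\h,\ x\in\RR^m\}$, where $m<n$,
$\h\subset\so(m)$ and $\Psi:\h\to\RR^{n-m}$ is linear and onto.
\end{itemize}
Both $\varphi$ and $\Psi$ vanish on $[\h,\h]$.

There are decompositions $\RR^n=V_1\oplus\dots\oplus V_r$ and
$\h=\h_1\oplus\dots\oplus\h_r$ in which $\h_i$ acts irreducibly on $V_i$
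and trivially on the other summands. Lines $V_i$ with $\h_i=0$ are allowed.
The $\h_i$ will be called the \emph{factors} of $\h$. By Berger's list [8]
they fall into three classes.
\begin{itemize}
\item[$\cR$:] the zero algebra on a line, $\su(m)$ and $\spp(m)$ with
$m\geq2$, $G_2$ and $\mathfrak{spin}(7)$.
\item[$\cK$:] $\so(m)$, $\un(m)$ and $\spp(m)\oplus\spp(1)$ with $m\geq2$,
and the holonomy algebras of irreducible Hermitian symmetric spaces.
\item[$\cS$:] the holonomy algebras of irreducible symmetric spaces which
are not in $\cK$.
\end{itemize}
Each factor outside $\cR$ is the holonomy algebra of a compact symmetric
space and of its non-compact dual. A factor in $\cS$ has $\dim V_i\geq3$
and preserves no non-zero 2-form.

\begin{table}[ht]
\caption{The orthogonal parts $\h$ which occur for Einstein-Maxwell
space-times. Types 3 and 4 do not occur.}
\begin{center}
\begin{tabular}{|l|p{4.3cm}|p{5.6cm}|}
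\hline & {\bf Type 1} & {\bf Type 2}\\
\hline $\Lambda<0$ & every $\h$ & none\\
\hline $\Lambda=0$ & some factor is not in $\cR$ &
every factor is in $\cR$ or is $\so(m)$ with $m\geq3$\\
\hline $\Lambda>0$ & no factor is in $\cR$, or some factor is in $\cK$ &
no factor is in $\cR$, or some factor is in $\cK$ and none is in $\cS$\\
\hline
\end{tabular}
\end{center}
\end{table}

\section{Holonomy Reducibility}

Suppose that $M$ admits a parallel null line field $L$. Choose a frame
$(l,e_1,\dots,e_n,k)$ with $l\in L$, $k$ null, $g(l,k)=1$ and the $e_i$
orthonormal and orthogonal to $l$ and $k$. The letters $x,y,z$ will denote
vectors in the span of the $e_i$, which is identified with the \emph{screen}
$L^\perp/L$. Define the 2-form $\theta$ by $R(X,Y)l=\theta(X,Y)l$, and let
$\bar R$ be the curvature of the screen bundle. The pair symmetry and the
first Bianchi identity give
\[
R(l,x)=0,\qquad R(l,k)x=\theta(x,k)l,\qquad \bar R(l,k)=0,\qquad
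\theta(x,y)=0 .
\]
The remaining components of $\theta$ and $\bar R$ are
\[
\lambda=\theta(l,k),\quad w(x)=\theta(x,k),\quad
R_0(x,y)=\bar R(x,y),\quad P(x)=\bar R(x,k).
\]
Here $R_0$ is an algebraic curvature tensor with values in $\h$, and $P$
belongs to the space $\mathcal P(\h)$ of linear maps $\RR^n\to\h$ with
\begin{equation}\label{cyc}
g(P(x)y,z)+g(P(y)z,x)+g(P(z)x,y)=0 .
\end{equation}
Both split along the factors, so that $P(V_i)\subset\h_i$ and $R_0$ is a sum
of curvature tensors on the $V_i$. Write $\Ric_0$ for the Ricci tensor of
$R_0$ and $\tau(P)=\sum_iP(e_i)e_i$. Contraction gives (cf.\ [5])
\begin{equation}\label{ric}
\Ric(l,\cdot)=\lambda l,\quad \Ric(x,y)=\Ric_0(x,y),\quad
\Ric(k,x)=w(x)-g(\tau(P),x).
\end{equation}

When $\g$ is being determined, the frames will be the parallel translates of
one fixed frame. By the Ambrose-Singer theorem, the values of $R_0$ and $P$
in these frames span $\h$. The algebra $\g$ has no boost part if and only if
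$\theta\equiv0$.

Through each point passes a small $n$-dimensional submanifold $X$ tangent to
$L^\perp$ and transverse to $L$. Its induced metric $h$ is Riemannian.
Covariant derivatives of vector fields tangent to $X$ lie in
$L^\perp=TX\oplus L$, so the screen connection restricts to the Levi-Civita
connection of $h$. Thus $R_0$ is the curvature of $h$, and the $V_i$ split
$X$ locally as a metric product.

The following algebraic results of Alekseevsky [9] and Galaev [10] will be
used. They are summarised in [5, section 3].

\begin{theorem}
Let $\h_i$ be a factor. Let $R_0$ range over the curvature tensors with
values in $\h_i$, and $P$ over $\mathcal P(\h_i)$.
\begin{enumerate}
\item If $\h_i\in\cR$, then $\Ric_0=0$ and $\tau(P)=0$ always. Otherwise
$\tau(P)\neq0$ for some $P$.
\item If $\h_i$ is neither in $\cR$ nor equal to $\so(m)$ with $m\geq3$,
then the values of all $R_0$ with $\Ric_0=0$ and all $P$ with $\tau(P)=0$
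lie in one proper subalgebra of $\h_i$.
\item If $\h_i\in\cS$, then $R_0$ is a multiple of the curvature tensor of
the corresponding compact symmetric space, and $\tau(P)=0$ implies $P=0$.
\item The values of the $P$ span $\h_i$. If $\h_i$ is in $\cR$ or is
$\so(m)$ with $m\geq3$, those with $\tau(P)=0$ suffice.
\end{enumerate}
\end{theorem}

\section{Einstein-Maxwell Fields}

In suitable units the field equations for the metric and the Maxwell 2-form
$F$ are
\begin{equation}\label{EM}
dF=0,\qquad \delta F=0,\qquad \Ric=F\circ F+\rho g,\qquad
n\rho=2\Lambda-|F|^2 .
\end{equation}
Let $\g\subset\mathfrak{sim}(n)$ be indecomposable. Since
$0=\Ric(l,l)=\sum_iF(l,e_i)^2$, the only non-zero components of $F$ are
\[
E=F(k,l),\qquad a(x)=F(k,x),\qquad B(x,y)=F(x,y).
\]
Then $|F|^2=|B|^2-E^2$ and $(F\circ F)(k,k)=|a|^2$. Comparison of
\eqref{EM} with \eqref{ric} gives
\begin{gather}
\lambda=\rho-E^2,\qquad \Ric_0=B\circ B+\rho h,\qquad
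n\rho=2\Lambda+E^2-|B|^2,\label{E1}\\
w-\tau(P)=B(\cdot,a)-Ea .\label{E2}
\end{gather}
With $s=\tr\Ric_0$ it follows that
\begin{equation}\label{E3}
n\lambda=2\Lambda-(n-1)E^2-|B|^2,\qquad s=2\Lambda+E^2+|B|^2 .
\end{equation}

Next, $F(l,\cdot)=-El$ and $L$ is parallel, so
$(\nabla_ZF)(l,\cdot)=-Z(E)l$ for every $Z$. The equation $dF(l,k,x)=0$
therefore reads $(\nabla_lF)(k,x)=x(E)$. Because $F(L,L^\perp)=0$, this
gives $\delta F(x)=\delta B(x)-x(E)$, where $B$ is regarded as a form on
$X$. So on each $X$ (cf.\ [11])
\begin{equation}\label{max}
dB=0,\qquad \delta B=dE,\qquad\text{and hence}\qquad
(d\delta+\delta d)B=0,\quad \delta dE=0 .
\end{equation}

Suppose first that $\g$ is of type 3 or 4. (For Einstein metrics these types
were excluded in [12].) Then there are a non-zero $\varphi\in\h^*$ vanishing
on $[\h,\h]$ and an $\epsilon\in\{0,1\}$ such that
\begin{equation}\label{coup}
\theta=\epsilon\,\varphi\circ\bar R,\qquad \varphi\circ R_0=0 .
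\end{equation}
For type 3 take $\epsilon=1$ and recall that $\theta(x,y)=0$. For type 4
take $\epsilon=0$ and $\varphi=g(\Psi(\cdot),z)$ with
$0\neq z\in\RR^{n-m}$. In this case $P(z)=0$, so
$\pm\varphi(R_0(x,y))=g(R(x,y)z,k)=g(P(z)x,y)=0$.

From \eqref{coup}, $\lambda=0$ and so $\rho=E^2$. Choose a factor $\h_i$ on
which $\varphi\neq0$. By Schur's lemma its centre is spanned by a complex
structure $J$ on $V_i$, and $\varphi(\xi)=c\tr(J\xi)$ on $\h_i$ with
$c\neq0$. The second equation in \eqref{coup} says that the Ricci form of
$R_0$ on $V_i$ vanishes. So $\Ric_0=0$ on $V_i$, and \eqref{E1} gives
$|B(x,\cdot)|^2+E^2|x|^2=0$ for $x\in V_i$. Thus $E=0$ and
$B(V_i,\cdot)=0$. Put $t(x)=\tr(JP(x))$. Then \eqref{E2} becomes
\[
g(\tau(P),x)=w(x)=\epsilon c\,t(x)\qquad(x\in V_i).
\]
Now apply \eqref{cyc} to $(Jx,e_j,Je_j)$ and sum over an orthonormal basis
$e_j$ of $V_i$. As $P$ commutes with $J$, the result is
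$t(Jx)=2g(\tau(P),x)$. Hence $t(Jx)=2\epsilon c\,t(x)$, and replacing $x$ by
$Jx$ gives $(1+4\epsilon^2c^2)t=0$. So the $\h_i$-components of all values
of $P$ and $R_0$ are orthogonal to $J\in\h_i$. This contradicts the
Ambrose-Singer theorem. Therefore $\g$ is of type 1 or 2, and the type is 2
exactly when $\lambda$ and $w$ vanish identically.

If $\Lambda<0$, then $\lambda<0$ by \eqref{E3} and the type is 1.

Let $\Lambda=0$. For type 2, \eqref{E3} gives $E=0$ and $B=0$. Then
$\Ric_0=0$ and $\tau(P)=0$, and by theorem 1(2) each factor is in $\cR$ or
is $\so(m)$ with $m\geq3$. If every factor is in $\cR$, then $s=0$, so again
$E=0$ and $B=0$. In that case $\lambda=0$ and $w=\tau(P)=0$, so the type is
not 1.

For $\Lambda>0$ the Maxwell equations are needed as well. Let $\h_i\in\cS$
and write $X=Y\times Z$ with $TY=V_i$. By theorem 1(3), $Y$ is an Einstein
space of dimension $m\geq3$, so its Ricci eigenvalue $\kappa$ is constant on
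$X$. It will be shown, for any $\Lambda$, that
\begin{equation}\label{boch}
\text{if $\kappa>0$ and $\delta d\rho\leq0$ on $X$, then $\rho=\kappa$ on
$X$.}
\end{equation}
Write $B=B_Y+B'+B_Z$, where $B'$ is the mixed part. The Hodge Laplacian
$\nabla^*\nabla+\mathcal W$ preserves this parallel splitting, so by
\eqref{max} it annihilates each part. Since $\kappa>0$, the curvature
operator of $Y$ is non-negative, and so
$\langle\mathcal WB_Y,B_Y\rangle\geq0$ [13]. On a mixed form the
Weitzenb\"ock term is
$\mathcal W(\alpha\wedge\beta)=\Ric_0\alpha\wedge\beta+\alpha\wedge\Ric_0\beta$.
By \eqref{E1}, $B$ commutes with $\Ric_0$, and so maps $TY$ into the
$\kappa$-eigenspace of $\Ric_0$. Hence $\mathcal WB'=2\kappa B'$. The trace
of \eqref{E1} over $TY$ is
\[
2|B_Y|^2+|B'|^2=m(\kappa-\rho).
\]
Applying $-\frac12\delta d$ and using Bochner's formula, one finds
\[
2|\nabla B_Y|^2+2\langle\mathcal WB_Y,B_Y\rangle+|\nabla B'|^2
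+2\kappa|B'|^2=\tfrac m2\,\delta d\rho\leq0 .
\]
So $B'=0$ and $B_Y$ is parallel. The holonomy algebra of $Y$ is $\h_i$,
which preserves no 2-form. Thus $B_Y=0$, and \eqref{boch} follows.

A first consequence is that
\begin{equation}\label{alt}
\text{if $s>0$ somewhere, then no factor is in $\cR$ or some factor is in
$\cK$.}
\end{equation}
Suppose instead that all factors are in $\cR$ or $\cS$, with at least one in
$\cR$. On that factor $\Ric_0=0$, so $\rho\leq0$ by \eqref{E1}. Take $X$
through a point where $s>0$. Each factor of $X$ has constant Ricci
eigenvalue, so $s$ is constant on $X$ and some factor in $\cS$ has
$\kappa>0$. By \eqref{E1} and \eqref{E3}, $n\rho=4\Lambda-s+2E^2$. Then
\eqref{max} gives $n\,\delta d\rho=-4|dE|^2\leq0$, and \eqref{boch} yields
the contradiction $\rho=\kappa>0$. When $\Lambda>0$ one has $s>0$
everywhere, so \eqref{alt} applies to both types.

Finally let $\g$ be of type 2, with a factor in $\cR$ and a factor
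$\h_i\in\cS$. Then $\rho=E^2$ and $\rho\leq0$, so $\rho=E=0$ on $M$. By
\eqref{E1}, $\kappa\geq0$, and \eqref{boch} shows that $\kappa=0$ on $M$.
Hence $R_0$ vanishes on $V_i$ and $B(V_i,\cdot)=0$. Now \eqref{E2} says that
$\tau(P)$ has no component in $V_i$, so $P(V_i)=0$ by theorem 1(3). This
contradicts the Ambrose-Singer theorem. Together these arguments prove the
following.

\begin{theorem}
Let $(M,g,F)$ satisfy \eqref{EM} and let $\g\neq\so(1,n+1)$ be
indecomposable. Then $\g$ is of type 1 or 2, and its orthogonal part
satisfies the corresponding condition in table 1.
\end{theorem}

\section{Waves on Product Space-Times}

It remains to realise each entry of table 1. The solutions used belong to
the family of waves and source-free gyratons on direct products studied in
[11, 14]. Generating holonomy by elements of $\mathcal P(\h)$ multiplied by
different powers of a null coordinate is an idea of Galaev [4, 5]. The field
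equations are derived here so that the construction can be checked directly.

Let $(X,h)$ be a small ball, with centre $o$, in an $n$-dimensional
Riemannian symmetric space. Suppose given a parallel 2-form $B$ on $X$ and
constants $E,\rho,\lambda$ satisfying \eqref{E1}. These data will be called
a \emph{background}. On $M=\RR^2\times X$ put
\begin{equation}\label{ans}
\begin{gathered}
g=2\,du\,(dv+A+U\,du)+h,\qquad U=\tfrac12\lambda v^2+vG+H,\\
F=E\,du\wedge dv+du\wedge d\chi+B .
\end{gathered}
\end{equation}
The 1-form $A$ and the functions $G,H,\chi$ on $X$ may depend on $u$. Below,
$d$ and $\delta$ act on $X$ when applied to such objects, a dot denotes
$\partial_u$, and $\Omega=dA$ is also regarded as an endomorphism by
$h(\Omega x,y)=\Omega(x,y)$. Clearly $F$ is closed.

Use the frame $l=\partial_v$, $k=\partial_u-U\partial_v$,
$\hat x=x-A(x)\partial_v$, where $x$ is a vector field on $X$. In it $F$ has
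components $E$, $B$ and $a=d\chi-EA$. Put $\eta=dU-U_vA-\dot A$. The frame
is parallel along $l$, and Koszul's formula gives
\begin{align*}
\nabla_{\hat x}l&=0, &
\nabla_{\hat x}\hat y&=\widehat{\nabla_xy}-\tfrac12\Omega(x,y)l, &
\nabla_{\hat x}k&=\tfrac12\widehat{\Omega x},\\
\nabla_kl&=U_vl, &
\nabla_k\hat y&=\tfrac12\widehat{\Omega y}+\eta(y)l, &
\nabla_kk&=-U_vk-\hat\eta .
\end{align*}
So $l$ spans a parallel line field, and the screen connection is
$\nabla^h+\frac12\Omega\,du$. One reads off that $\theta(l,k)=\lambda$, that
$R_0$ is the curvature of $h$, and that
\[
w=dG-\lambda A,\qquad P(x)=\tfrac12\nabla_x\Omega,\qquad
\eta=vw+dH-GA-\dot A .
\]
The last curvature component, $T(x,y)=g(R(\hat x,k)k,\hat y)$, is
\begin{equation}\label{T}
T=-\nabla\eta+A\otimes w-\tfrac12U_v\Omega-\tfrac12\dot\Omega
+\tfrac14\Omega\circ\Omega ,
\end{equation}
and $\Ric(k,k)=\tr T$. The form $\delta F$ vanishes on $l$ and $\hat x$, by
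the calculation leading to \eqref{max}, and
$\delta F(k)=\langle B,\Omega\rangle-\delta a$. Since
$\tau(P)=-\frac12\delta\Omega$, the equations \eqref{EM} reduce to
\begin{equation}\label{lin}
\delta a=\langle B,\Omega\rangle,\qquad
w+\tfrac12\delta\Omega=B(\cdot,a)-Ea
\end{equation}
and $\tr T=|a|^2$. As $da=-E\Omega$, equations \eqref{lin} imply
$\delta w=-\langle B,da\rangle-E\,\delta a=0$. So $\tr T$ does not depend on
$v$, and $\tr T=|a|^2$ is the Poisson equation
\begin{equation}\label{poi}
\delta dH=|a|^2-\tfrac12|\Omega|^2-\langle A,w\rangle+\delta(GA+\dot A).
\end{equation}

The system \eqref{lin} is linear in $(A,G,\chi)$ and contains no
$u$-derivatives. An analytic $u$-independent solution for which $A$,
$\Omega$ and $G$ vanish at $o$ will be called a \emph{mode}. Given modes
$(A_j,G_j,\chi_j)$, $0\leq j\leq N$, put
$(A,G,\chi)=\sum_ju^j(A_j,G_j,\chi_j)$. The right side of \eqref{poi} is
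then a polynomial in $u$ of degree at most $2N$. After shrinking $X$, the
Cauchy-Kovalevskaya theorem gives a solution
\[
H=\sum_{j=0}^{2N}u^jH_j+u^{2N+1}f
\]
in which the $H_j$, $f$ and their first derivatives vanish at $o$, and $f$
is harmonic with non-degenerate Hessian at $o$. (For $f$, prescribe
$f=y_1^2+\dots+y_{n-1}^2$ and $\partial_nf=0$ on $y_n=0$ in normal
coordinates.)

Along the curve $u\mapsto(u,0,o)$ the quantities $U$, $U_v$, $\eta$ and
$\Omega$ vanish. So $k$ is its tangent and the frame is parallel along it.
In this frame $R(\hat x,k)$ is a polynomial in $u$ with values in $\g$, and
each of its coefficients lies in $\g$. By \eqref{T} the coefficient of
$u^{2N+1}$ is the null rotation determined by $-\nabla_xdf$. Hence
$\g\supset\RR^n$, so $\g$ is indecomposable and, by theorem 2, of type 1 or
2. The rotational part of the coefficient of $u^j$, $j\leq N$, is
$\frac12\nabla_x\Omega_j(o)$.

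Now let $\h$ be the algebra generated by the holonomy algebra of $X$ and the
elements $\nabla_x\Omega_j(o)$. It is contained in the orthogonal part of
$\g$. Parallel transport of $\h$ gives a bundle of algebras over $X$.
Suppose that each $\Omega_j$ is a section of this bundle, as will be the
case below. Then the screen connection $\nabla^h+\frac12\Omega\,du$ reduces
to $\h$, and the orthogonal part of $\g$ equals $\h$. The type is 2 if
$\lambda=0$ and $G=0$. It is 1 if $\lambda\neq0$ or some $dG_j(o)\neq0$.

Four kinds of mode will be used. In each, $X$ is a product and the mode is
supported by one factor. It is assumed that $\rho=0$, so that
$\lambda=-E^2$.

(a) Let $V_i$ be a flat factor of $X$ on which $B=0$, and let
$P\in\mathcal P(\h_i)$. The 2-form $\Omega$ whose value at $y\in V_i$ is
$2P(y)$ is closed, by \eqref{cyc}. Take a quadratic primitive $A$, and add
the differential of a cubic polynomial to arrange that $\delta A=0$. With
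$G(y)=h(\tau(P),y)$ and $\chi=0$, equations \eqref{lin} hold. By theorem
1(4) finitely many such modes generate $\h_i$. If $\h_i$ is in $\cR$ or is
$\so(m)$ with $m\geq3$, they can be taken with $G=0$.

(b) Let $S^2\times\RR^{m-2}$ be a factor on which $B$ is a multiple of the
area form of $S^2$. Take $A=f_0\,dy$ and $G=\chi=0$, where $y$ is linear on
$\RR^{m-2}$ and $f_0$ is harmonic on $S^2$ with a non-degenerate critical
zero at $o$. Then $\delta A$, $\delta\Omega$, $B(\cdot,A)$ and
$\langle B,\Omega\rangle$ vanish, so \eqref{lin} holds. The elements
$\nabla_x\Omega(o)$ fill out $T_oS^2\wedge dy$. As $y$ varies, these and the
holonomy algebra $\so(2)$ generate $\so(m)$.

(c) Let $E=0$, and let the Grassmannian of 2-planes in $\CC^{m+2}$,
$m\geq2$, be a factor on which $B$ is a multiple of the K\"ahler form. Its
holomorphic tangent bundle is $\operatorname{Hom}(\mathcal S,\mathcal Q)$,
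where $\mathcal S$ and $\mathcal Q$ are the tautological and quotient
bundles, and its holonomy algebra is $\su(2)\oplus\un(m)$. Here
$\su(2)=\spp(1)$ acts on $\mathcal S$, and its centraliser in $\so(4m)$ is
$\spp(m)\supset\un(m)$. The affine chart of $m\times2$ matrices centred at
$o$ trivialises $\mathcal S$ and $\mathcal Q$ compatibly with this
description of the tangent bundle. Let $(z_1,z_2)$ be the first row of the
matrix and put
\[
A=\operatorname{Re}(z_1^2\,dz_2),\qquad G=\chi=0,\qquad
\Omega=2\operatorname{Re}(z_1\,dz_1\wedge dz_2).
\]
As the real part of a holomorphic 2-form on a K\"ahler manifold, $\Omega$ is
coclosed and orthogonal to $B$. So \eqref{lin} holds. At each point
$dz_1\wedge dz_2$ is invariant under $SL(\mathcal S)$, and so $\Omega$ takes
values in $\spp(m)$. Some $\nabla_x\Omega(o)$ is non-zero and of type
$(2,0)+(0,2)$, and hence is not in $\un(m)$. Since $\spp(m)/\un(m)$ is an
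irreducible $\un(m)$-module, the algebra generated is
$\spp(m)\oplus\spp(1)$.

(d) Let $E=0$, and let $B=b\omega$, $b\neq0$, on a K\"ahler factor with
K\"ahler form $\omega$. Let $\zeta$ be a holomorphic coordinate function
there with $\zeta(o)=0$. Then $A=0$, $\chi=\operatorname{Re}\zeta$ and
$G=\pm b\operatorname{Im}\zeta$ solve \eqref{lin} for one choice of sign.
This mode leaves $\h$ unchanged and has $dG(o)\neq0$.

The entries of table 1 can now be realised in turn.

For $\Lambda<0$ take $X=\RR^n$, $B=0$ and $E^2=-2\Lambda$. Then $\rho=0$ and
$\lambda=2\Lambda\neq0$, and modes (a) give type 1 with any $\h$.

For $\Lambda=0$ take $X=\RR^n$, $B=0$ and $E=0$. Modes (a) with $G=0$ give
all the algebras of type 2 in the table. If some factor is not in $\cR$,
theorem 1(1) supplies a mode (a) with $dG\neq0$, and one obtains type 1. In
both cases include the mode with $A=0$, $G=0$ and $\chi$ linear and
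non-constant, so that $F$ is nowhere zero.

For $\Lambda>0$ suppose first that no factor of $\h$ is in $\cR$. Choose
$E\neq0$ and $B=0$. Let $X$ lie in a product of compact symmetric spaces
with holonomy algebras $\h_i$, each scaled to have Ricci eigenvalue
$\rho=(2\Lambda+E^2)/n$. Only the zero mode is needed. By \eqref{E3} the
type is 2 if $(n-1)E^2=2\Lambda$, and is 1 otherwise.

Suppose next that $\Lambda>0$ and that some factor is in $\cK$. To each
factor assign a space as follows.
\begin{itemize}
\item To $\so(m)$ assign $S^2\times\RR^{m-2}$, with modes (b).
\item To $\spp(m)\oplus\spp(1)$ assign the Grassmannian, with mode (c).
\item To any other factor in $\cK$ assign the compact Hermitian symmetric
space with that holonomy algebra.
\item To a factor in $\cR$ or $\cS$ assign the flat space $V_i$, with modes
(a).
\end{itemize}
The product is flat space times a K\"ahler manifold of some complex
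dimension $\nu\geq1$. Scale each curved factor to have Ricci eigenvalue
$b^2=2\Lambda/\nu$, and put $B=b\omega$ and $E=0$. This is a background with
$\rho=\lambda=0$, and the modes generate $\h$. If no factor is in $\cS$ they
all have $G=0$, and the type is 2. Adding mode (d) gives type 1, whether or
not there are factors in $\cS$.

It remains to realise $\so(1,n+1)$. The Reissner-Nordstr\"om solution
$-\Delta\,dt^2+\Delta^{-1}dr^2+r^2g_{S^n}$ exists for every $n$ and
$\Lambda$. Its curvature operator is diagonal with eigenvalues
$-\Delta''/2$, $-\Delta'/2r$ and $(1-\Delta)/r^2$. For non-zero charge these
are non-zero at a general point, so the curvature there spans $\so(1,n+1)$.
With theorem 2 this completes the classification.

\begin{theorem}
Let $n\geq2$ and $\Lambda\in\RR$. An indecomposable subalgebra
$\g\subset\so(1,n+1)$ is the holonomy algebra of an Einstein-Maxwell
space-time with cosmological constant $\Lambda$ if and only if either
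$\g=\so(1,n+1)$, or $\g$ is of type 1 or 2 and is listed in table 1. Each of
these algebras occurs for an analytic solution with $F$ nowhere zero.
\end{theorem}

By comparison, Einstein metrics with $\Lambda\neq0$ allow only type 1 with
no factor in $\cR$, and Ricci-flat metrics allow exactly the row $\Lambda=0$
[5]. Thus $(\RR\oplus G_2)\ltimes\RR^7$, which occurs here for $\Lambda<0$,
and $\un(m)\ltimes\RR^{2m}$, which occurs for $\Lambda>0$, belong to no
Einstein metric.

For $n=2$, in the labelling of [1], the proper subalgebras in theorem 3 are
$R_9$ and $R_{14}$ when $\Lambda<0$, $R_8$ and $R_{14}$ when $\Lambda=0$,
and $R_{11}$ and $R_{14}$ when $\Lambda>0$.

\section{Null and Non-Null Einstein-Maxwell Fields}

The distinction made in [1] between null and non-null fields can be
recovered. Call $F$ \emph{null} at a point if it is nilpotent as an
endomorphism there. When $\g\subset\mathfrak{sim}(n)$ this means that $E=0$
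and $B=0$.

Let $F$ be null everywhere. For $\Lambda=0$ the examples of section 4 are
already of this kind. For $\Lambda\neq0$, \eqref{E1} gives
$\lambda=\rho\neq0$ and $\Ric_0=\rho h$, so the type is 1 and no factor is
in $\cR$. Conversely, for such an $\h$ take a product of symmetric spaces
with holonomy algebras $\h_i$ and Ricci eigenvalue $2\Lambda/n$, with $E=0$
and $B=0$. Use the single mode with $A=0$, $G=0$ and $\chi$ harmonic, where
$d\chi(o)\neq0$.

For $\Lambda\neq0$ the examples of section 4 are nowhere null. So let
$\Lambda=0$, and let $F$ be non-null at some point. There $\lambda<0$ and
$s>0$ by \eqref{E3}, so the type is 1 and \eqref{alt} applies. Conversely,
if no factor is in $\cR$, the first construction for $\Lambda>0$ works
unchanged with $\Lambda=0$ and gives type 1. If some factor in $\cK$ is not
of the form $\spp(m)\oplus\spp(1)$, use the second construction with any
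$b\neq0$ and $E^2=|B|^2$. Omit modes (c) and (d), and treat each factor
$\spp(m)\oplus\spp(1)$ as flat, with modes (a). Then $\rho=0$ and
$\lambda\neq0$, as required. This gives the next result.

\begin{theorem}
Let $\g\subset\mathfrak{sim}(n)$ be indecomposable.
\begin{enumerate}
\item The algebra $\g$ occurs with a nowhere zero null Maxwell field if and
only if it occurs for an Einstein metric with the same $\Lambda$.
\item For $\Lambda\neq0$, it occurs with a nowhere null field if and only if
it is listed in table 1.
\item For $\Lambda=0$, if it occurs with a field which is non-null
somewhere, then it is of type 1 and either no factor is in $\cR$ or some
factor is in $\cK$. Every such algebra occurs with a nowhere null field,
except possibly when there is a factor in $\cR$ and all the factors in $\cK$
are of the form $\spp(m)\oplus\spp(1)$.
\end{enumerate}
\end{theorem}

The exceptional algebras in (3) do occur with a null field, so they do not
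affect theorem 3.

\section{Perfect Fluid Space-Times}

Here $\g$ is not assumed indecomposable. The field equations have the form
\[
\Ric=\sigma\,\xi\otimes\xi+\beta g,
\]
where $\xi$ is a unit timelike vector field and $\sigma,\beta$ are
functions. The function $\sigma$, which is the sum of the density and the
pressure, is assumed not to vanish identically. No equation of state is
imposed.

There is no parallel null line field, since $\Ric(l,l)=\sigma g(\xi,l)^2$
would have to vanish. So, unless $\g=\so(1,n+1)$, $M$ is locally a product
$M_0\times M'$ with $M'$ Riemannian, and $\g=\so(1,d)\oplus\mathfrak k$.
Here $\dim M_0=d+1$, and $d=0$ or $2\leq d\leq n$. The mixed Ricci
components vanish, so $\xi$ is tangent to $M_0$ wherever $\sigma\neq0$.
Hence $\Ric=\beta g$ on $TM'$, and $\beta$ is constant along $M_0$.

The function $\beta$ is also constant along $M'$. For $d\geq2$ this is
because it is an eigenvalue of the Ricci tensor of $M_0$, and for $d=0$ it
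follows from Schur's lemma. For $d=0$ one also has $\beta\neq0$, since
$0=\Ric(\xi,\xi)=\sigma-\beta$ wherever $\sigma\neq0$.

If $\beta\neq0$, no factor of $\mathfrak k$ is in $\cR$. If $\beta=0$,
theorem 1(2) and the Ambrose-Singer theorem show that each factor is in
$\cR$ or is $\so(m)$. Here $m\geq4$, because Ricci-flat curvature tensors
vanish in lower dimensions. Each such $\mathfrak k$ is the holonomy algebra
of a Riemannian Einstein metric of the corresponding kind [8, 15].

Conversely, the product of such a metric with a timelike line is a perfect
fluid if $\beta\neq0$. For $d\geq2$ take instead the factor
$-dt^2+r(t)^2(dx_1^2+\dots+dx_d^2)$, where $\vartheta=\dot r/r$ solves
$\dot\vartheta+d\,\vartheta^2=\beta$ with $\vartheta$ large. Then
$\sigma=-(d-1)\dot\vartheta>0$. The curvature operator of this factor has
the non-zero eigenvalues $\vartheta^2$ and $\dot\vartheta+\vartheta^2$, so
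its holonomy algebra is $\so(1,d)$. The case $d=n+1$ gives $\so(1,n+1)$. The
outcome is as follows.

\begin{theorem}
The holonomy algebras of perfect fluid space-times which are not Einstein
spaces are exactly $\so(1,n+1)$ and the following.
\begin{enumerate}
\item $\so(1,d)\oplus\mathfrak k$ with $2\leq d\leq n$, where
$\mathfrak k\subset\so(n+1-d)$ is the holonomy algebra of a Riemannian
Einstein metric.
\item $\mathfrak k\subset\so(n+1)$, where $\mathfrak k$ is a Riemannian
holonomy algebra with no factor in $\cR$.
\end{enumerate}
\end{theorem}

For $n=2$ these are the types $R_{15}$, $R_{10}$ and $R_{13}$ found in [1].

\section{Massive Scalar Fields}

For a scalar field $\psi$ with an arbitrary smooth potential $V$ the
equations are
\[
\Ric=d\psi\otimes d\psi+\tfrac2nV(\psi)g,\qquad \Box\psi=V'(\psi).
\]
Suppose that the open set $O$ on which $V'(\psi)\neq0$ is not empty. By the
second equation, $d\psi\neq0$ at some point of $O$.

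Suppose that $M$ is a product $M_1\times M_2$ near this point, labelled so
that $d\psi$ is non-zero on $TM_1$. The mixed Ricci components show that
$d\psi$ vanishes on $TM_2$. So the Ricci tensor of $M_2$ is
$\frac2nV(\psi)g$, and $V(\psi)$ is constant along $M_1$. This is impossible
in $O$. Hence $\g$ is indecomposable.

Suppose next that $L$ is a parallel null line field. Then \eqref{ric} gives
$l(\psi)=0$ and $\lambda=\frac2nV(\psi)$. As the Hessian of $\psi$ is
symmetric, $\nabla_ld\psi=0$, and so $\nabla_l\Ric=0$. Since
$R(L,L^\perp)=0$ and $L$ is parallel, $(\nabla_ZR)(l,x)=0$ for all $Z$. The
contracted Bianchi identity therefore gives
\[
x(\lambda)=(\nabla_x\Ric)(l,k)=(\nabla_l\Ric)(x,k)=0 .
\]
Thus on $O$ the gradient of $\psi$ lies in $L$. The Hessian of $\psi$ then
maps into $L$ and annihilates $L$, so it is trace-free. This contradicts
$\Box\psi=V'(\psi)\neq0$ and proves the following.

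\begin{theorem}
If $V'(\psi)$ is not identically zero, then $\g=\so(1,n+1)$. In particular
this holds for $V=\Lambda+\frac12m^2\psi^2$ with $m\neq0$ whenever $\psi$ is
not identically zero.
\end{theorem}

\section{Conclusions}

The indecomposable holonomy algebras of Einstein-Maxwell space-times have
been determined in all dimensions, and the list depends on $\Lambda$ only
through its sign. A Maxwell field never produces the coupled types 3 and 4.
It adds nothing to the vacuum list when $\Lambda=0$, it allows every algebra
of type 1 when $\Lambda<0$, and it allows a parallel null vector field
together with non-zero screen Ricci curvature exactly when $\Lambda>0$. For
perfect fluids and massive scalar fields all holonomy algebras, decomposable
or not, have been found.

Two questions are not settled here. One is whether the exceptional algebras
in theorem 4(3) occur with a nowhere null field. The other is the list of
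decomposable Einstein-Maxwell holonomy algebras. In contrast to the Einstein
case, it does not follow from the indecomposable list, because $F$ may
couple the factors of a product, and these need not be solutions themselves.

\begin{thebibliography}{99}
\bibitem{1} G.S. Hall and D.P. Lonie, Holonomy groups and spacetimes,
Class. Quantum Grav. 17 (2000) 1369; arXiv:gr-qc/0310076.
\bibitem{2} L. B\'erard-Bergery and A. Ikemakhen, On the holonomy of
Lorentzian manifolds, Proc. Sympos. Pure Math. 54, Part 2 (1993) 27.
\bibitem{3} T. Leistner, On the classification of Lorentzian holonomy
groups, J. Differential Geom. 76 (2007) 423.
\bibitem{4} A.S. Galaev, Metrics that realize all Lorentzian holonomy
algebras, Int. J. Geom. Methods Mod. Phys. 3 (2006) 1025.
\bibitem{5} A.S. Galaev, Holonomy of Einstein Lorentzian manifolds, Class.
Quantum Grav. 27 (2010) 075008; arXiv:0906.1327.
\bibitem{6} A.S. Galaev, Conformally flat Lorentzian manifolds with special
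holonomy groups, arXiv:1011.3977.
\bibitem{7} H. Wu, On the de Rham decomposition theorem, Illinois J. Math.
8 (1964) 291.
\bibitem{8} A.L. Besse, Einstein Manifolds, Springer, 1987.
\bibitem{9} D.V. Alekseevsky, Riemannian spaces with exceptional holonomy
groups, Funct. Anal. Appl. 2 (1968) 97.
\bibitem{10} A.S. Galaev, One component of the curvature tensor of a
Lorentzian manifold, J. Geom. Phys. 60 (2010) 962; arXiv:1001.4441.
\bibitem{11} P. Krtou\v{s}, J. Podolsk\'y, A. Zelnikov and H. Kadlecov\'a,
Higher-dimensional Kundt waves and gyratons, arXiv:1201.2813.
\bibitem{12} A.S. Galaev and T. Leistner, Holonomy groups of Lorentzian
manifolds: classification, examples, and applications, in Recent
Developments in Pseudo-Riemannian Geometry, Eur. Math. Soc., 2008, 53.
\bibitem{13} S. Gallot and D. Meyer, Op\'erateur de courbure et laplacien
des formes diff\'erentielles d'une vari\'et\'e riemannienne, J. Math. Pures
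Appl. 54 (1975) 259.
\bibitem{14} H. Kadlecov\'a, A. Zelnikov, P. Krtou\v{s} and J. Podolsk\'y,
Gyratons on direct-product spacetimes, arXiv:0905.2476.
\bibitem{15} R.L. Bryant, Metrics with exceptional holonomy, Ann. of Math.
126 (1987) 525.
\end{thebibliography}

\end{document}
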